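# Ising ground-state mixtures from nonlocal photon loss on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong-drive steady state of two-photon driven cavities coupled by nonlocal photon loss on any finite graph, when two-photon loss is the only nonlinearity. We prove that it approaches a mixture of coherent states weighted by the stationary distribution of a kinetic Ising model, whose flip rates we obtain in closed form, prefactors included. The limiting state is supported exactly on the Ising ground states, for arbitrary couplings of either sign. For a triangle we obtain the correlation $-1/3$, the entropy $\ln 6$ and the power law by which the excited states empty. The equal-weight mixture suggested by two and three cavities fails in general, and five cavities give a counterexample. Equal weights are recovered on every graph at large local loss.

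## I. Introduction

A frustrated magnet typically has many ground states, and its zero-temperature properties depend on how they are weighted. The standard example is the triangular Ising antiferromagnet, whose residual entropy counts all of them equally [1]. A simulator of frustration must therefore both reach the ground states and weight them correctly.

Two-photon driven cavities are natural candidates, because each settles into two coherent states of opposite phase that act as a spin [2,3]. Rota and Savona found numerical signatures of frustration for negative photon hopping [4]. Li, Soret and Ciuti showed that a nonlocal loss, engineered with ancillary cavities, is sufficient [5]. For two and three cavities, their numerical steady state approaches the equal mixture of the antiferromagnetic ground states as the drive grows, and they proposed the scheme for arbitrary lattices.

Results on general networks have been numerical or approximate. Boltzmann-like statistics were observed in simulations of up to four Kerr oscillators [6], and in truncated Wigner simulations near threshold [7]. Dykman *et al.* mapped weakly coupled oscillators onto a kinetic Ising model through the semiclassical exponent of the switching rate [8]. Miyazaki and Ohzeki studied the steady state of coupled degenerate parametric oscillators [9]. They identified the lack of detailed balance as the obstacle to an exact solution and used an approximate ansatz. Much more is known about a single cavity: switching rates follow from Kramers' method [10], perturbation theory [11] and instantons [12], and their exponential smallness has been proved [13]. The recent many-body approach of Ref. [14] requires a hidden form of detailed balance.

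Here we solve the strong-drive problem on every finite graph, for any fixed strength of the dissipative coupling and without detailed balance. To our knowledge this is the first proof that the quantum steady state of such a network selects the Ising ground states. It also gives their weights, which are not equal in general. We treat the purely dissipative coupling of Ref. [5] with the Kerr coefficient set to zero. The simulations of Ref. [5] had a nonzero Kerr coefficient, and our proof does not cover that case.

Section II defines the cavity network and the associated spin model. Section III states the main theorem and derives its consequences, and Sec. IV concludes. The proof occupies Appendices A–D, and Appendix E works out the counterexample.

## II. System and theoretical model

Consider $N$ cavities with annihilation operators $\hat a_j$ on the vertices of a graph. Each bond $\langle jk\rangle$ carries a rate $\kappa_{jk}>0$ and a sign $\sigma_{jk}=\pm1$. The Liouvillian is

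$$
\mathcal L\hat\rho=-i\sum_j\Big[\tfrac G2\hat a_j^{\dagger2}+\tfrac{G^*}2\hat a_j^2,\hat\rho\Big]+\sum_j\big(\gamma\mathcal D[\hat a_j]+\eta\mathcal D[\hat a_j^2]\big)\hat\rho+\sum_{\langle jk\rangle}\kappa_{jk}\mathcal D[\hat a_j+\sigma_{jk}\hat a_k]\hat\rho, \tag{1}
$$

where $\mathcal D[\hat c]\hat\rho=\hat c\hat\rho\hat c^\dagger-\frac12\{\hat c^\dagger\hat c,\hat\rho\}$ and $\gamma,\eta>0$. For a ring with $\sigma_{jk}=1$ and equal rates, this is the effective model of Ref. [5] at $\Delta_{\rm eff}=J_{\rm eff}=U=0$. Each site is then a dissipative cat qubit [2,3].

We choose the phase of the drive so that $G=i\eta n$ with $n>0$, and set $\alpha=\sqrt n$. Strong drive means $n\to\infty$ with everything else fixed. To a spin configuration $s\in\{\pm1\}^N$ we associate a coherent state and an energy,

$$
|s\rangle=|s_1\alpha,\dots,s_N\alpha\rangle,\qquad E(s)=\sum_{\langle jk\rangle}\kappa_{jk}\sigma_{jk}s_js_k. \tag{2}
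$$

Any zero-field Ising model has this form. A bond is *frustrated* when $\sigma_{jk}s_js_k=1$, and $s^j$ denotes $s$ with spin $j$ reversed.

With $K_j=\sum_k\kappa_{jk}$, define

$$
\theta_j=\frac{\gamma+K_j}{2\eta},\qquad H_j(x)=\frac1{2\eta}\sum_k\kappa_{jk}\sigma_{jk}x_k,\qquad A_j(s)=\theta_j+s_jH_j(s). \tag{3}
$$

Thus $\eta A_j(s)$ equals $\gamma/2$ plus the total rate of the frustrated bonds at site $j$. Our kinetic Ising model makes the transition $s\to s^j$ at the rate

$$
w_j(s)=2\eta\,16^{-\theta_j}\,\frac{(4n)^{2A_j(s)}}{\Gamma\big(A_j(s)\big)^2}\,e^{-2n}. \tag{4}
$$

Its stationary distribution $p_n$ is given by the tree formula [15],

$$
p_n(s)\propto\sum_{\mathcal T}\ \prod_{(s'\to s'^j)\in\mathcal T}w_j(s'). \tag{5}
$$

The sum runs over the spanning trees of the hypercube $\{\pm1\}^N$, directed toward $s$. Each tree has $2^N-1$ edges.

Following Ref. [5], we also consider the correlation $g^{(1)}_{j,k}=\langle\hat a_j^\dagger\hat a_k\rangle/\langle\hat a_j^\dagger\hat a_j\rangle$, the von Neumann entropy $S$, and the fidelity $\mathcal F$ with the equal mixture of ground states.

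## III. Results and discussion

**Theorem.** *For every $n>0$, Eq. (1) has a unique steady state $\hat\rho_{\rm SS}$. Let $P(s)=\langle s|\hat\rho_{\rm SS}|s\rangle$ and $\epsilon_n=n^{-1/2}(\ln n)^5$. As $n\to\infty$,*

$$
P(s)=p_n(s)\,[1+O(\epsilon_n)]\quad\text{for every }s, \tag{6}
$$

$$
\Big\|\hat\rho_{\rm SS}-\sum_sp_n(s)|s\rangle\langle s|\Big\|_1=O(\epsilon_n), \tag{7}
$$

$$
g^{(1)}_{j,k}=\sum_sP(s)\,s_js_k+O(1/n). \tag{8}
$$

*The implied constants depend only on the graph, $\gamma$, $\eta$ and the $\kappa_{jk}$.*

The physical picture is that of Ref. [8]: flips are rare, and the neighbors of a flipping cavity act as a static bias. Here, however, all rates share the exponential factor $e^{-2n}$, so the steady state is decided entirely by the prefactors. The proof controls them by mapping Eq. (1) exactly onto a classical diffusion and enclosing each cavity between two solvable ones.

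For an isolated cavity with $\gamma\ln n\ll\eta$, Eq. (4) reduces to $\gamma^2e^{-2n}/2\eta$, the form found in second-order perturbation theory [11].

The theorem also determines the entropy. For $N$-mode states with at most $Nn$ photons on average, a trace distance at most $\delta$ changes $S$ by $O(\delta\ln(n/\delta))$ [16]. Hence $S$ equals the Shannon entropy of $p_n$ up to $o(1)$.

We begin with the geometries of Ref. [5]. For equal rates $\kappa$, put

$$
\tau=(4n)^{-2\kappa/\eta},\qquad q=4^{-\kappa/\eta},\qquad f_m=\Gamma\Big(\frac{\gamma+2m\kappa}{2\eta}\Big)^{-2}.
$$

Up to a common factor, a site with $d$ bonds, of which $m$ are frustrated, flips at the rate $q^df_m\tau^{-m}$.

By uniqueness, $\hat\rho_{\rm SS}$ inherits the symmetries of the graph and the global spin reversal. For two cavities joined by one antiferromagnetic bond, an aligned configuration has weight $\tau f_0/f_1$ relative to an antialigned one. Therefore

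$$
g^{(1)}_{1,2}=-1+\frac{2f_0}{f_1}(4n)^{-2\kappa/\eta}[1+o(1)]+O(1/n),
$$

while $S\to\ln2$ and $\mathcal F\to1$. For the triangle the relative weight of an aligned configuration is $r=\tau^2f_0/f_2$, and $\sum_sp_n(s)s_1s_2=(r-1)/(r+3)$. Therefore

$$
g^{(1)}_{1,2}=-\frac13+\frac{4f_0}{9f_2}(4n)^{-4\kappa/\eta}[1+o(1)]+O(1/n), \tag{9}
$$

while $S\to\ln6$ and $\mathcal F\to1$. The three signatures of frustration thus hold for all $\gamma,\eta,\kappa>0$. The excited population decays as $|G|^{-4\kappa/\eta}$.

We now turn to arbitrary graphs. Let $\psi=\Gamma'/\Gamma$ and $K=\max_jK_j$, and define

$$
\beta=\frac{\ln(4n)-\psi(\gamma/2\eta)}{\eta},\qquad \xi=\frac{K^2}{\eta^2}\,\psi'\Big(\frac\gamma{2\eta}\Big).
$$

**Corollary.** *For every graph and every $s$,*

$$
\Big|\ln\frac{p_n(s)}{e^{-\beta E(s)}/\sum_{s'}e^{-\beta E(s')}}\Big|\le2^{N+1}\xi. \tag{10}
$$

*The limit $p_\infty=\lim_np_n$ exists, and $p_\infty(s)>0$ if and only if $s$ is a ground state of $E$.*

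*Proof.* Put $h=s_jH_j(s)$, so that $E(s)-E(s^j)=4\eta h$. Write

$$
\frac1{\Gamma(\theta_j+h)^2}=\frac{\exp\big[-\int_{-h}^h\psi(\theta_j+v)\,dv\big]}{\Gamma(\theta_j+h)\,\Gamma(\theta_j-h)}.
$$

The denominator on the right is unchanged by the flip. We have $|h|\le K/2\eta$, the argument $\theta_j+v$ lies in $[\gamma/2\eta,\gamma/2\eta+K/\eta]$, and $\psi'$ is decreasing. The integral therefore differs from $2h\psi(\gamma/2\eta)$ by at most $\xi$.

So each rate is within a factor $e^{\pm\xi}$ of a rate that obeys detailed balance with respect to $e^{-\beta E}$, and Eq. (5) gives Eq. (10). By Eq. (5), $p_n(s)$ is also a bounded ratio of finite sums of powers of $n$, so it converges. Since $\beta\to\infty$, Eq. (10) identifies the support of the limit. ∎

The drive thus sets the temperature. The total excited population is of exact order $n^{-\Delta E/\eta}$, where $\Delta E$ is the gap of $E$.

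The bounded factor allowed by Eq. (10) does occur. Take a triangle $1,2,3$, attach cavity 4 to cavity 1 and cavity 5 to cavity 2, and make all bonds equal and antiferromagnetic. There are six ground states, each frustrating one bond of the triangle. Appendix E shows that

$$
\frac{p_\infty(\text{a state frustrating }13\text{ or }23)}{p_\infty(\text{a state frustrating }12)}=\frac{M+qR}{M+q}, \tag{11}
$$

where

$$
R=\frac{f_1^2}{f_0f_2},\qquad\zeta=\frac{q^2}{1+2q},\qquad M=(1+R)(1+q+\zeta)+\zeta.
$$

Strict log-convexity of $\Gamma$ gives $R>1$, so the ratio exceeds one for all $\gamma,\eta,\kappa>0$. At $\gamma=\eta=\kappa$ it equals $365/317$. On this graph the limiting entropy is below $\ln6$ and the limiting fidelity is below one. The equal-weight ansatz of Ref. [5] therefore does not extend to arbitrary geometries.

Equal weights can be recovered in two ways.

1. **Large local loss.** As $\gamma\to\infty$ we have $\xi\simeq2K^2/\eta\gamma\to0$. By Eq. (10), taking $G\to\infty$ and then $\gamma\to\infty$ gives the equal mixture of all ground states on every graph.

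2. **Equivalent sites.** Suppose all $K_j$ are equal, as on a periodic triangular or kagome lattice. The flux $p_n(s)w_j(s)$ is then of order $n^{-[E(s)+E(s^j)]/2\eta}$, up to a common factor. Flips between ground states dominate, and they have $h=0$ and hence equal forward and backward rates. So $p_\infty$ is constant on each class of ground states connected by single flips within the ground-state set.

## IV. Conclusion and outlook

We have proved that nonlocal photon loss drives a network of dissipative cat cavities to the ground states of an arbitrary Ising model. The steady state is governed by the rates (4). Their dependence on the drive fixes an effective temperature, and their Gamma-function prefactors can bias the sampling of degenerate ground states. Local loss removes this bias.

The result concerns a fixed graph and the steady state. Flip times grow as $e^{2n}$, so it implies no efficient optimization algorithm. A Kerr term, a detuning or coherent hopping makes the diffusion used below complex, and the comparison argument no longer applies. These cases remain open, as does the thermodynamic limit at fixed drive.

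## Appendix A: Exact mapping onto a classical diffusion

In Appendices A–D we set $\eta=1$. The letters $c,C$ denote positive constants independent of $n$, and estimates are meant for large $n$.

The drive and the two-photon loss combine into $\sum_j\mathcal D[\hat a_j^2-n]$, so $\mathcal L$ is a sum of dissipators. As usual, $e^{t\mathcal L}$ is the minimal semigroup [17]. It is a positive trace-norm contraction, and its generator acts as in Eq. (1) on outer products of coherent states.

We use the positive-$P$ representation [18] on a real cube. This restriction is due to Wolinsky and Carmichael for one oscillator [19], and network equations of this type appear in Ref. [9]. For $z=(x,y)\in[-1,1]^{2N}$, let

$$
\hat\Lambda(z)=\frac{|\alpha x\rangle\langle\alpha y|}{\langle\alpha y|\alpha x\rangle}.
$$

Then $\hat a_j\hat\Lambda=\alpha x_j\hat\Lambda$ and $\hat a_j^\dagger\hat\Lambda=(\alpha y_j+\alpha^{-1}\partial_{x_j})\hat\Lambda$. The same identities with $x\leftrightarrow y$ give $\hat\Lambda\hat a_j^\dagger$ and $\hat\Lambda\hat a_j$. Substitution yields $\mathcal L\hat\Lambda=\mathcal A\hat\Lambda$, where $\mathcal A$ is the generator of

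$$
\begin{aligned}
dx_j&=[ny_j(1-x_j^2)-\theta_jx_j-H_j(x)]\,dt+\sqrt{1-x_j^2}\,dW_j,\\
dy_j&=[nx_j(1-y_j^2)-\theta_jy_j-H_j(y)]\,dt+\sqrt{1-y_j^2}\,dW_j',
\end{aligned} \tag{A1}
$$

with independent Brownian motions.

Since $|H_j|\le\theta_j-\gamma/2$, the drift points strictly inward on every face of the cube, where the normal noise vanishes. The drift is Lipschitz and the noise is diagonal and $\frac12$-Hölder. Hence Eq. (A1) has a unique strong solution $Z_t$, which is a Feller process [20], and it stays in the cube.

By Itô's formula and the closedness of $\mathcal L$, the operator $\mathbb E_z\hat\Lambda(Z_t)$ solves the master equation. Therefore

$$
e^{t\mathcal L}\hat\Lambda(z)=\mathbb E_z\hat\Lambda(Z_t). \tag{A2}
$$

An invariant probability measure $\pi$ of $Z_t$ exists by compactness. To see that it gives no mass to the face $x_j=1$, apply $\int\mathcal Af\,d\pi=0$ to $f=b\,\phi((1-x_j)/b)$, with $\phi$ smooth, compactly supported and $\phi'(0)=1$. As $b\to0$, $\mathcal Af$ stays bounded and tends to $(\theta_j+H_j)\mathbf 1_{x_j=1}$. Since $\theta_j+H_j>0$, the face has zero mass. The other faces are treated in the same way.

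Inside the cube $\mathcal A$ is elliptic, so $\pi$ has a smooth density, which is strictly positive by the strong maximum principle. Distinct ergodic measures are mutually singular, so $\pi$ is unique. Time averages of Eq. (A2) consequently converge to

$$
\hat\rho_{\rm SS}=\int\hat\Lambda(z)\,\pi(dz). \tag{A3}
$$

The $\hat\Lambda(z)$ span a dense subspace of the trace class. Indeed, a bounded operator whose coherent-state matrix elements vanish on the cube is zero by analyticity. Since $\mathrm{Tr}\,\hat\Lambda=1$, the time average of every initial state converges to $\hat\rho_{\rm SS}$. It is therefore a density matrix and the only steady state.

## Appendix B: Estimates for a single cavity

A *one-site process* is a solution $(x,y)$ of Eq. (A1) for one index, with $H_j(x)$ and $H_j(y)$ replaced by adapted fields $h$ and $h'$ satisfying

$$
|h|,\ |h'|\le\theta-\gamma/4.
$$

Each site of the network is such a process. In this appendix $\mathcal A$ is the one-site generator, and all estimates are uniform in the fields. We write

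$$
D=1-xy,\qquad\omega_k=\sqrt n\,(\ln n)^k,\qquad T=e^{\omega_3}.
$$

**Lemma 1.** *Let $(x,y)$ and $(\tilde x,\tilde y)$ have the same starting point and Brownian motions. If $h\le\tilde h$ and $h'\le\tilde h'$ up to a stopping time, then $x\ge\tilde x$ and $y\ge\tilde y$ up to that time.*

*Proof.* On $\{\tilde x>x\}$ the drift of $\tilde x-x$ is at most $2n(\tilde x-x)+n(\tilde y-y)^+$, and likewise with $x\leftrightarrow y$. The differences have no local time at zero because the noise is $\frac12$-Hölder [20]. Tanaka's formula and Gronwall's inequality give $\mathbb E[(\tilde x-x)^++(\tilde y-y)^+]=0$ for the stopped processes. ∎

**Lemma 2.** *For $\omega_1/n\le\delta\le1/4$, let*

$$
V_\delta=\exp\Big\{n\Big[2(1-\delta)D+\delta\Big(1-\frac{x^2+y^2}2\Big)\Big]\Big\}.
$$

*Then $e^{2(1-\delta)nD}\le V_\delta\le e^{2nD}$, and*

$$
\mathcal AV_\delta\le\big(-c\delta n+Cn\,\mathbf 1_{D\le C/\delta n}\big)V_\delta. \tag{B1}
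$$

*Proof.* Put $\varrho^2=x^2+y^2$. The first claim follows from $0\le1-\varrho^2/2\le D$.

Up to a constant factor, $V_\delta=e^{-n\Psi}$ with $\Psi=2(1-\delta)xy+\delta\varrho^2/2$. Differentiation gives

$$
\frac{\mathcal AV_\delta}{V_\delta}=\frac{n^2}2\big[(1-x^2)\Psi_x(\Psi_x-2y)+(1-y^2)\Psi_y(\Psi_y-2x)\big]-\frac{\delta n}2(2-\varrho^2)+n\Xi,
$$

where $\Xi=(\theta x+h)\Psi_x+(\theta y+h')\Psi_y$ satisfies $|\Xi|\le C\varrho$. With $Q=x^2+y^2-2x^2y^2\ge0$, the square bracket equals

$$
-\delta\big[(2-\delta)Q+\delta(x^2-y^2)^2+(2-4\delta)(x-y)^2(1+xy)\big]\le-\delta Q.
$$

The function $Q$ vanishes only at the origin and the four corners. We bound $\mathcal AV_\delta/V_\delta$ in four regions.

- For $\varrho\le1$ we have $Q\ge\varrho^2/2$. The bound is $-\delta n^2\varrho^2/4+Cn\varrho-\delta n/2\le C^2/\delta-\delta n/2\le-\delta n/4$.
- At $\pm(1,-1)$ we have $\Xi\le-(2-3\delta)\gamma/2$. The bound is $-cn$ on fixed neighborhoods of these two corners.
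- For $xy\ge1/2$ we have $Q=(x-y)^2+2xyD\ge D$. The bound is $Cn-\delta n^2D/2$.
- Elsewhere $Q\ge c$, and the bound is $Cn-c\delta n^2\le-n$.

Together these give Eq. (B1). ∎

We draw three consequences. Integrating Eq. (B1) against $\pi$ with $\delta=1/4$ gives, at each site,

$$
\mathbb E_\pi e^{3nD_j/2}\le C. \tag{B2}
$$

Next let $V=V_\delta$ with $\delta=\omega_1/n$. Equation (B1) gives $\mathcal AV\le e^{\omega_1}-V$, so

$$
\mathbb E_\pi V(x_j,y_j)\le e^{\omega_1}. \tag{B3}
$$

Finally, optional stopping gives, for $0<b\le1$,

$$
\mathbb P_z\Big(\max_{[0,t]}D\ge b\Big)\le(V(z)+t)\,e^{-2nb+3\omega_1}. \tag{B4}
$$

If $D(z)\le\omega_2/n$ and $t\ge1$, the right side is at most $t\,e^{-2nb+3\omega_2}$.

The next lemma is a Kramers formula of the kind derived for the parametric oscillator in Ref. [10]. We need it with a bias, a controlled error and a fixed starting point.

**Lemma 3.** *Let $h=h'$ be constant, and put $A=\theta+h$ and $B=\theta-h$. If the starting point has $x,y>0$ and $D\le\omega_2/n$, then $x_T+y_T\ne0$ almost surely and*

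$$
\mathbb P_z(x_T+y_T<0)=T\,w(h)\,[1+O(1/n)],\qquad w(h)=2\cdot16^{-\theta}\,\frac{(4n)^{2A}e^{-2n}}{\Gamma(A)^2}.
$$

*Proof.* **Spectral setting.** Define

$$
d\mu=e^{2nxy}m(x)m(y)\,dx\,dy,\qquad m(x)=(1-x)^{A-1}(1+x)^{B-1}.
$$

For $n=0$ the process is a pair of Jacobi diffusions. Their generator $\mathcal A_0$ has eigenvalues $-k(k+A+B-1)/2$ in each variable. The orthonormal Jacobi polynomials grow at most polynomially in $k$ in the supremum norm [21], so $e^{\mathcal A_0}$ has a bounded kernel.

Girsanov's theorem gives

$$
e^{t\mathcal A}f=e^{-nxy}\,e^{t(\mathcal A_0-\Phi)}(e^{nxy}f),\qquad\Phi=e^{-nxy}\mathcal A_0e^{nxy}=O(n^2).
$$

Hence $-\mathcal A$ is self-adjoint on $L^2(\mu)$, with smooth functions as a core and discrete spectrum $0=\lambda_0\le\lambda_1\le\cdots$. The kernel of $e^{\mathcal A}$ with respect to $\mu$ is at most $e^{Cn^2}$, which in particular shows that $x_T+y_T\neq0$ almost surely. The Dirichlet form is

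$$
\mathcal E(f)=\frac12\int\big[(1-x^2)f_x^2+(1-y^2)f_y^2\big]d\mu.
$$

Let $\mu_\pm$ be the masses of $\{\pm(x+y)>0\}$. Laplace's method at the corner $(1,1)$ gives

$$
\mu_+=e^{2n}\big[2^{B-1}\Gamma(A)(2n)^{-A}\big]^2[1+O(1/n)]. \tag{B5}
$$

The same formula with $A\leftrightarrow B$ gives $\mu_-$. In particular $1/(2\mu_+)=w(h)[1+O(1/n)]$.

**Lower bound on $\lambda_2$.** We use the Lyapunov method of Ref. [22]. Integration by parts gives $\int f^2(-\mathcal AV_{1/4}/V_{1/4})\,d\mu\le\mathcal E(f)$. By Eq. (B1),

$$
cn\int f^2d\mu\le\mathcal E(f)+Cn\int_{I_+\cup I_-}f^2d\mu,
$$

where $I_\pm$ are squares of side $C/n$ at the corners $\pm(1,1)$.

Rescale $I_+$ to $(u,v)\in[0,1]^2$, with the corner at the origin. There $\mu$ is proportional to $(uv)^{A-1}du\,dv$ up to bounded factors, and $(1-x^2)f_x^2\ge cn\,uf_u^2$. The Jacobi spectral gap gives

$$
\int f^2(uv)^{A-1}\le C\int(uf_u^2+vf_v^2)(uv)^{A-1}
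$$

whenever $f$ has zero mean for this weight. The square $I_-$ is treated in the same way. Under these two linear conditions on $f$ we obtain $n\int f^2d\mu\le C\mathcal E(f)$. The min–max principle gives $\lambda_2\ge cn$.

**The eigenvalue $\lambda_1$.** Take the usual Kramers trial function

$$
\chi=\sqrt{\frac n{2\pi}}\int_{-\infty}^{x+y}e^{-nv^2/2}\,dv.
$$

It satisfies

$$
\chi_x^2\,d\mu=\frac n{2\pi}e^{-n(x^2+y^2)}m(x)m(y)\,dx\,dy,\qquad
\mathcal A\chi=\chi_x\Big[\frac n2(x+y)(x-y)^2-\theta(x+y)-2h\Big].
$$

Gaussian integration gives $\mathcal E(\chi)=\frac12+O(1/n)$ and $\int(\mathcal A\chi)^2d\mu=O(1)$. Moreover $|\chi-\mathbf 1_{x+y>0}|\le e^{-n(x+y)^2/2}$, and this bound has $\mu$-integral $O(1)$.

Let $\chi_k$ be the coefficients of $\chi$ in the orthonormal eigenbasis. The last three estimates read

$$
\sum_{k\ge1}\lambda_k\chi_k^2=\frac12+O(1/n),\qquad\sum_{k\ge1}\lambda_k^2\chi_k^2=O(1),\qquad\sum_{k\ge1}\chi_k^2=\frac{\mu_+\mu_-}{\mu_++\mu_-}+O(1).
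$$

Since $\lambda_2\ge cn$, the terms with $k\ge2$ contribute $O(1/n)$ to the first and third sums. With $\nu=\mu_-/(\mu_++\mu_-)$ we obtain

$$
\nu\lambda_1=\frac{1+O(1/n)}{2\mu_+}=w(h)\,[1+O(1/n)].
$$

**The flip probability.** Let $u(t)=\mathbb P_z(x_t+y_t<0)$. The kernel bound and $\lambda_2\ge cn$ give, for $t\ge1$,

$$
u(t)=\nu+a(z)e^{-\lambda_1t}+O(e^{Cn^2-cnt})
$$

for some coefficient $a(z)$. Eliminating $a(z)$ between the times $\sqrt T$ and $T$ gives

$$
u(T)=u(\sqrt T)+\big[\nu-u(\sqrt T)\big]\big[1-e^{-\lambda_1(T-\sqrt T)}\big]+O(e^{-3n}).
$$

Reaching $x+y=0$ requires $D\ge1$, so Eq. (B4) gives $u(\sqrt T)\le\sqrt T\,e^{-2n+3\omega_2}$. This is smaller than $Tw(h)$ by more than any power of $n$. Since $\nu\ge n^{-C}$ and $\lambda_1T$ is exponentially small, the lemma follows. ∎

## Appendix C: Reduction to the kinetic Ising model

Label a point $z$ by $\ell_j(z)=\mathrm{sign}(x_j+y_j)$, with $\mathrm{sign}\,0=1$, and define the cores

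$$
\mathcal C_s=\{z:\ \ell(z)=s,\ D_j\le\omega_2/n\text{ for all }j\}.
$$

By Eq. (B2), the complement of their union has $\pi$-mass at most $Ce^{-\omega_2}$. We write $O(n^{-\infty})$ for a quantity smaller than every power of $1/n$. We call a probability *negligible* if it is $Te^{-2n}O(n^{-\infty})$.

**Starting inside a core.** Fix $z\in\mathcal C_s$ and multiply $(x_j,y_j)$ by $s_j$, so that every site starts near $(1,1)$. For each $j$, introduce an auxiliary one-site process with the same starting point and Brownian motions, and with the constant field $\theta_j-\gamma/4$. By Lemma 1, it lies below site $j$ at all times. The auxiliary processes are mutually independent.

Put $b=\omega_4/n$. Let $F_j$ be the event that a coordinate of the $j$th auxiliary process reaches $0$ by time $T$. Let $L_j\supset F_j$ be the event that a coordinate reaches $1-b$. By Eq. (B4),

$$
\mathbb P(F_j)\le Te^{-2n+3\omega_2},\qquad\mathbb P(L_j)\le e^{-\omega_4}.
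$$

By independence, $F_j\cap L_k$ is negligible for $j\ne k$. A change of the label $\ell_j$ requires $F_j$, so the probability that two or more labels change is negligible.

Now consider the event $N_j$ that no $L_k$ with $k\ne j$ occurs. It is independent of the noise at site $j$ and has probability $1-O(n^{-\infty})$. On $N_j$ all other labels stay fixed, and both fields at site $j$ remain within $Cb$ of $h=s_jH_j(s)$.

By Lemma 1, site $j$ is then enclosed between the one-site processes with constant fields $h-Cb$ and $h+Cb$. These depend only on the noise at site $j$, so Lemma 3 gives

$$
\mathbb P(N_j)\,Tw(h-Cb)[1-C/n]\le\mathbb P_z\big(\ell(Z_T)=s^j\big)\le Tw(h+Cb)[1+C/n]+\sum_{k\ne j}\mathbb P(F_j\cap L_k).
$$

Since $w(h\pm Cb)=w(h)[1+O(b\ln n)]$ and $b\ln n=\epsilon_n$, we find, uniformly on $\mathcal C_s$,

$$
\mathbb P_z\big(\ell(Z_T)=s^j\big)=Tw_j(s)\,[1+O(\epsilon_n)]. \tag{C1}
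$$

**Starting outside the cores.** A change of $\ell_j$ requires $D_j\ge1$ at some time. By Eqs. (B3) and (B4), the stationary probability of starting outside the cores and changing some label is at most

$$
N\big(e^{\omega_1}+CTe^{-\omega_2}\big)e^{-2n+3\omega_1},
$$

which is negligible.

**Flux balance.** Let $\pi_s=\pi(\mathcal C_s)$, and let $T\tilde w_j(s)$ be the $\pi$-average of the left side of Eq. (C1) over $\mathcal C_s$. In the stationary process, the probabilities of leaving and of entering the label $s$ between times $0$ and $T$ are equal. Hence

$$
\sum_je^{2n}\big[\pi_s\tilde w_j(s)-\pi_{s^j}\tilde w_j(s^j)\big]=O(n^{-\infty}),\qquad\sum_s\pi_s=1-O(n^{-\infty}).
$$

All the rates $e^{2n}\tilde w_j(s)$ lie between $n^{-C}$ and $n^C$. Replace one balance equation by the normalization. By the matrix-tree theorem, the determinant of the resulting system is, up to sign, the sum of all tree weights, which is at least $n^{-C}$. Its cofactors are at most $n^C$.

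By Cramer's rule, $\pi_s$ differs by $O(n^{-\infty})$ from the stationary distribution of the rates $\tilde w$. By Eqs. (5) and (C1), that distribution is $p_n(s)[1+O(\epsilon_n)]$. Since $p_n(s)\ge n^{-C}$,

$$
\pi_s=p_n(s)\,[1+O(\epsilon_n)]. \tag{C2}
$$

## Appendix D: Reconstruction of the density matrix

**Populations.** Equation (A3) gives

$$
P(s)=\mathbb E_\pi\exp\Big[-n\sum_j(1-s_jx_j)(1-s_jy_j)\Big].
$$

The integrand is at most $1$ everywhere. It is at most $e^{-n}$ on the other cores, and at least $1-n\sum_jD_j^2$ on $\mathcal C_s$.

By Eq. (B2), all $D_j\le(\ln n)^2/n$ outside a set of mass $O(n^{-\infty})$. Thus $P(s)=\pi_s[1+O((\ln n)^4/n)]$, and Eq. (C2) proves Eq. (6).

Equation (B2) also gives $\mathbb E_\pi D_j^2=O(n^{-2})$, so $P(s)=\pi_s+O(1/n)$. Now $\langle\hat a_j^\dagger\hat a_k\rangle=n\,\mathbb E_\pi(y_jx_k)$. Both $x_j$ and $y_j$ lie within $2D_j$ of $\ell_j$, and $\mathbb E_\pi D_j=O(1/n)$. This proves Eq. (8).

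**Coherences.** Write $\hat\rho=\hat\rho_{\rm SS}$. All traces below converge by Eq. (A3). Stationarity gives

$$
\sum_{\hat c}\mathrm{Tr}\big(\hat\rho\,\mathcal D[\hat c]\hat\rho\big)=0,
$$

where $\hat c$ runs over the jump operators. For $\hat c=\hat a_j^2-n$,

$$
\mathrm{Tr}\big(\hat\rho\,\mathcal D[\hat c]\hat\rho\big)\le\langle\hat c^\dagger\hat c\rangle=n^2\,\mathbb E_\pi(1-x_j^2)(1-y_j^2)\le n^2\,\mathbb E_\pi D_j^2\le C.
$$

For a linear jump operator, $[\hat c,\hat c^\dagger]$ is a constant and

$$
2\,\mathrm{Tr}\big(\hat\rho\,\mathcal D[\hat c]\hat\rho\big)=[\hat c,\hat c^\dagger]\,\mathrm{Tr}\hat\rho^2-\big\|[\hat c,\hat\rho]\big\|_2^2.
$$

Since $\gamma>0$, it follows that $\|[\hat a_j,\hat\rho]\|_2\le C$. Furthermore,

$$
\langle s|[\hat a_j,\hat\rho]|s'\rangle=\alpha(s_j-s_j')\langle s|\hat\rho|s'\rangle+\langle s|(\hat a_j-\alpha s_j)\hat\rho|s'\rangle.
$$

The last term has modulus at most $1$, because $(\hat a_j^\dagger-\alpha s_j)|s\rangle$ is a unit vector. Hence $\langle s|\hat\rho|s'\rangle=O(n^{-1/2})$ for $s\ne s'$.

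**Trace norm.** The states $|s\rangle$ are orthonormal up to $O(e^{-2n})$. The projector $\hat\Pi$ onto their span therefore satisfies $\mathrm{Tr}\,\hat\rho\hat\Pi=1-O(1/n)$, and

$$
\|\hat\rho-\hat\Pi\hat\rho\hat\Pi\|_1\le2\sqrt{1-\mathrm{Tr}\,\hat\rho\hat\Pi}=O(n^{-1/2}).
$$

Together with Eq. (6) and the bound on the coherences, this proves Eq. (7) and completes the proof of the theorem. ∎

## Appendix E: The five-cavity graph

Up to global reversal, a configuration is specified by its set $F$ of frustrated bonds, which contains an odd number of bonds of the triangle. By Eqs. (5) and (10), $p_n(F)/\tau^{|F|}$ has a positive limit $u(F)$. This limit is invariant under the mirror symmetry $1\leftrightarrow2$, $4\leftrightarrow5$.

The flux out of $F$ through a flip of site $j$ is asymptotically $\tau^{|F|-m}q^df_m\,u(F)$. We call $|F|-m$ the *order* of the flip. It counts the frustrated bonds that do not touch $j$, and it is the same for the reverse flip. Up to mirror images, the flips of order $0$ and $1$ are the following.

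| Site | Order 0 | Order 1 |
|---|---|---|
| 1 | {12}↔{13,14}; {13}↔{12,14} | {23,14}↔{12,13,23}; {23}↔{12,13,23,14}; {12,25}↔{13,14,25}; {13,25}↔{12,14,25} |
| 3 | {13}↔{23} | {12}↔{12,13,23}; {13,14}↔{23,14} |
| 4 | none | {12}↔{12,14}; {13}↔{13,14}; {23}↔{23,14} |

The last three flips in the first row carry no net flux at order $1$. To this order, the states $\{12,13,23,14\}$ and $\{13,14,25\}$ are dead ends, and $\{12,14,25\}$ is linked only to a mirror pair.

Let $u_1,\dots,u_6$ be the values of $u$ on $\{12\}$, $\{13\}$, $\{13,14\}$, $\{12,14\}$, $\{23,14\}$ and $\{12,13,23\}$. Balance at order $0$ gives

$$
f_2u_3=f_1u_1,\qquad f_2u_4=f_1u_2.
$$

At order $1$ we impose balance at $\{12,13,23\}$, at $\{23,14\}$, and for the set formed by $\{13\}$, $\{12,14\}$ and their mirror images. Flips of order $0$ do not leave this set. The three equations are

$$
\begin{aligned}
&q(f_0u_1-f_2u_6)+2q^2(f_1u_5-f_2u_6)=0,\\
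&qf_1(u_3-u_5)+(f_0u_2-f_1u_5)+q^2(f_2u_6-f_1u_5)=0,\\
&(f_0u_1-f_1u_4)+(f_1u_3-f_0u_2)+(f_1u_5-f_0u_2)=0.
\end{aligned}
$$

Put $X=f_1u_5/f_0$. The first two equations give $(1+q+\zeta)X=(qR+\zeta)u_1+u_2$. The third gives $X=u_2+(1+R)(u_2-u_1)$. Eliminating $X$ yields $(M+q)u_2=(M+qR)u_1$, which is Eq. (11).

For $\gamma=\eta=\kappa$ we have $q=1/4$, $R=9$, $\zeta=1/24$ and $M=311/24$, so $u_2/u_1=365/317$.
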